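# The Exact Power of the Knockoff Filter with Lasso Entry Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The knockoff filter of Barber and Candès ranks variables by the penalty at which they first enter the Lasso path. Its false discovery rate is controlled in finite samples, but its power has remained unknown when the numbers of observations, variables and signals are proportional. We determine the limiting power and false discovery proportion of the original filter, with equicorrelated knockoffs, for Gaussian and orthogonally invariant designs. Both are given by a first-passage problem for a Gaussian process indexed by the penalty. For Gaussian designs, the power at level $q$ is at most $C/\log(1/q)$, however strong the signals are. We also find the law of the entry times for the ordinary Lasso and for model-X knockoffs. Earlier power calculations replaced the variables that have entered the path by those currently active. We show that this always undercounts false discoveries, by a factor of at most two, and that the factor two is sharp.

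## 1 Introduction

We observe a response $y\in\mathbb R^n$ from the linear model
$$y=X\beta+z,$$
where $X\in\mathbb R^{n\times p}$ has Gram matrix $\Sigma=X^\top X$ and $n\ge 2p$. The knockoff filter [2] builds, without using $y$, a matrix $\tilde X$ with
$$\tilde X^\top\tilde X=\Sigma,\qquad X^\top\tilde X=\Sigma-sI .$$
In the equicorrelated construction, the columns have unit norm and $s=\min\{2\lambda_{\min}(\Sigma),1\}$. The filter then solves, for every $\lambda>0$,
$$\min_{\theta,\tilde\theta}\ \tfrac12\|y-X\theta-\tilde X\tilde\theta\|^2+\lambda\|\theta\|_1+\lambda\|\tilde\theta\|_1. \tag{1}$$
The *entry time* $Z_j$ is the supremum of the penalties at which $\theta_j\ne0$, and $\tilde Z_j$ is defined likewise. The signed maximum statistic is
$$W_j=\max(Z_j,\tilde Z_j)\operatorname{sgn}(Z_j-\tilde Z_j).$$
At level $q$, the filter selects $\hat S=\{j:W_j\ge\hat t\}$. Here $\hat t$ is the smallest nonzero value among the $|W_j|$ with
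$$\frac{o+\#\{j:W_j\le-\hat t\}}{\max(1,\#\{j:W_j\ge\hat t\})}\le q,$$
and $\hat t=\infty$ if there is none. The offset is $o=0$ for knockoff and $o=1$ for knockoff+. We measure the selection by its false discovery and true positive proportions,
$$\mathrm{FDP}=\frac{\#\{j\in\hat S:\beta_j=0\}}{\max(1,|\hat S|)},\qquad \mathrm{TPP}=\frac{\#\{j\in\hat S:\beta_j\ne0\}}{\max(1,\#\{j:\beta_j\ne0\})}.$$

Knockoff+ guarantees $\mathbb E\,\mathrm{FDP}\le q$. This paper computes the TPP. Two features of the filter make this difficult. An entry time depends on the whole Lasso path, because variables can enter and later leave. Moreover, $\tilde X$ is a function of $X$, so the augmented design does not have independent entries, and it is singular when $s=2\lambda_{\min}(\Sigma)$.

### 1.1 Prior Art and Our Contribution

For i.i.d. Gaussian designs, approximate message passing describes the Lasso at a fixed penalty [3], and it shows that the active set obeys a tradeoff between TPP and FDP [15]. Weinstein, Barber and Candès [21] used this theory to predict the power of a knockoff procedure based on entry times. Their knockoffs are independent Gaussian columns, and they approximate $\{j:Z_j\ge\lambda\}$ by the active set at $\lambda$.

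Exact results for model-X knockoffs [5] were obtained in [20, 22] for statistics computed at a single penalty. The authors of [22] note that the active-set approximation is less useful for signed entry times, and they give no prediction for them. For fixed-X knockoffs, Li and Fithian [11] bound the power of every filter from above. Ke, Liu and Ma [9] find error exponents for the signed maximum with rare and weak signals and orthogonal or block-diagonal Gram matrices. To our knowledge, the limiting power under linear sparsity was open for both the fixed-X and the model-X signed maximum.

We make three contributions.

1. We find the limiting law of $W_j$, and hence the TPP and FDP, of the original filter.
2. We show that its power has a ceiling that no signal strength removes.
3. We find the law of the entry times for the ordinary Lasso and for model-X knockoffs, and the worst-case error of the active-set approximation for null variables.

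Several of our tools are known. Taking sums and differences of variables and knockoffs is standard; see [11]. At one penalty, our iteration is vector approximate message passing [14], which was applied to convex regression in [7] and started at its fixed point in [12]. We analyze it by the conditioning method of [4, 6, 14]. Contracting covariance recursions appear in [3, 4, 10], and Kashin's theorem plays a similar role in [3]. A planar intermediate value theorem was applied to the Lasso state evolution in [18]; we use one to solve our equations. The priors in our sharpness example are of the heterogeneous type studied in [19].

## 2 Main Results

All limits are in probability as $p\to\infty$. We work under two assumptions.

**(A1)** The $\beta_j$ are i.i.d. copies of $\Pi$, with $\mathbb E\Pi^2<\infty$ and $\mathbb P(\Pi\ne0)=\epsilon\in(0,1)$. The noise is $z\sim\mathcal N(0,\sigma^2I)$ with $\sigma>0$. The coefficients, the noise and the design are independent.

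**(A2)** We have $s/2\to\gamma>0$. The matrix $M=\Sigma-(s/2)I$ satisfies $\|M\|\le C_0$ with probability tending to one. Its empirical spectral law converges to a law $\nu$ with $\nu(\{0\})=0$. Finally, $\|M-M^\circ\|\to0$ for some positive semidefinite $M^\circ$ with an orthogonally invariant law. We regard $M^\circ$ as part of the design.

The main example is a Gaussian matrix with normalized columns, $n/p\to\delta\ge2$, and equicorrelated knockoffs. By the Bai–Yin theorem, $\gamma=\min\{(1-\delta^{-1/2})^2,1/2\}$. The law $\nu$ is the Marchenko–Pastur law shifted by $-\gamma$. One may take $M^\circ=(\Sigma^\circ-\gamma I)_+$, where $\Sigma^\circ$ is the Gram matrix before normalization, with entries of $X$ of variance $1/n$.

### 2.1 The Exact Power of the Knockoff Filter

The following definitions apply to a compactly supported law $\nu$ on $[0,\infty)$ in two cases: $\gamma>0$ and $\nu(\{0\})=0$, or $\gamma=0$ and $\nu(\{0\})<1$. The second case will describe the ordinary Lasso.

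For $b>0$, set
$$a=a(b)=\Big(\int\frac{\nu(dm)}{m+b}\Big)^{-1}-b,\qquad \rho=\frac b{a+b},\qquad f_b(m)=\frac{a-m}{m+b},$$
$$\kappa(b,b')=\int f_bf_{b'}\,d\nu,\qquad \vartheta(b,b')=\int m(1+f_b)(1+f_{b'})\,d\nu .$$
For a penalty $\lambda$, define
$$c(h,k)=\operatorname{sgn}(h)\min\Big\{|h|,\ \lambda,\ \frac{(\gamma|h|+a(\lambda-|k|))_+}{a+\gamma}\Big\}. \tag{2}$$
Let $K=\gamma\Pi+\sigma\sqrt\gamma\,N$, with $N$ standard normal and independent of $\Pi$. Given $(b,v)$, let $G\sim\mathcal N(0,v^2)$ be independent of $(\Pi,N)$, and put
$$Q=c(a\Pi+G,K),\qquad \Psi=\frac{bG-(a+b)Q}{a}.$$
The equations for one penalty are
$$\mathbb E[GQ]=\rho v^2,\qquad v^2=\kappa(b,b)\,\mathbb E\Psi^2+\sigma^2\vartheta(b,b). \tag{3}$$
For two penalties, let $(G,G')$ be jointly Gaussian with variances $v^2,v'^2$ and covariance $\Gamma$. The equation for $\Gamma$ is
$$\Gamma=\kappa(b,b')\,\mathbb E[\Psi\Psi']+\sigma^2\vartheta(b,b'). \tag{4}$$

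**Proposition 2.1.** *For each $\lambda>0$, the system (3) has a unique solution $(b(\lambda),v(\lambda))\in(0,\infty)^2$, and it is continuous in $\lambda$. Equation (4) has a unique solution $\Gamma(\lambda,\lambda')\in[-vv',vv']$. This kernel is the covariance of a centered Gaussian process $G(\lambda)$ with continuous paths.*

**Definition 2.2.** Take $G(\cdot)$ independent of $(\Pi,N)$, and let $H(\lambda)=a(b(\lambda))\Pi+G(\lambda)$. With $\sup\emptyset=0$, define
$$T=\sup\{\lambda>0:|H(\lambda)|+|K|>\lambda\}.$$
When $\gamma>0$, define also
$$W=T\operatorname{sgn}(KH(T)),\qquad t_q=\inf\{t\ge0:\mathbb P(W\le-t)\le q\,\mathbb P(W\ge t)\}\in[0,\infty].$$

**Theorem 1 (Exact power).** *Assume (A1) and (A2).*

*(a) The empirical law of $(\mathbf 1\{\beta_j\ne0\},W_j)$ converges weakly to the law of $(\mathbf 1\{\Pi\ne0\},W)$, and $W$ has no atoms.*

*(b) Let $q\in(0,1)$ be a continuity point of the monotone map $q\mapsto t_q$; this excludes at most countably many levels. For both knockoff and knockoff+,*
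$$\mathrm{TPP}\to\mathbb P(W>t_q\mid\Pi\ne0).$$
*If $t_q<\infty$, then $\mathrm{FDP}\to\mathbb P(\Pi=0\mid W>t_q)$.*

Until a pair enters the path, $H+K$ and $H-K$ play the roles of the residual correlations of the variable and its knockoff. The first of the two to reach $\pm\lambda$ decides the sign of $W$. For an orthogonal design with $s=1$, we have $\nu=\delta_{1/2}$ and $\kappa=0$. Then $G$ is constant in $\lambda$, and $H+K$ and $H-K$ are the usual scores $\Pi+\sigma N_1$ and $\sigma N_2$. For other spectra, shrinkage of the signals adds to the variance of $G$, with the following consequence.

**Theorem 2 (Power ceiling).** *Assume (A1) and (A2). Suppose that $\nu$ is not a point mass and that $\int m^{-1}d\nu<\infty$. There is a constant $C=C(\nu,\gamma,\epsilon)$ such that, for all $\Pi$, $\sigma$ and $q\in(0,1)$,*
$$\mathbb P(W>t_q\mid\Pi\ne0)\le\frac{C}{\log(1/q)}.$$

Both hypotheses hold in the Gaussian example, since the Marchenko–Pastur density vanishes like a square root at its lower edge.

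### 2.2 The Ordinary Lasso and Model-X Knockoffs

Now let $X$ have i.i.d. $\mathcal N(0,1/n)$ entries, with $n/p\to\delta\in(0,\infty)$. Take $\gamma=0$, and let $\nu$ be the Marchenko–Pastur law. Then $K=0$, and $Q$ is $H$ clipped to $[-\lambda,\lambda]$. By Lemma A.3,
$$a=1-\frac{\mathbb P(|H|>\lambda)}\delta,\qquad \Gamma=aa'\sigma^2+\frac1\delta\,\mathbb E[(G-Q)(G'-Q')]. \tag{5}$$
For $\lambda=\lambda'$, these are the equations of [3] with $\tau=v/a$ and $\alpha=\lambda/v$. The limiting fraction of nulls that are active at $\lambda$ is $2\Phi(-\alpha)$.

**Theorem 3 (Entry times).** *Assume (A1) with this design.*

*(a) Let $Z_j$ be the entry times of the Lasso fitted on $X$ alone. For each $t>0$, the fraction of nulls with $Z_j\ge t$ converges to $\mathbb P(T\ge t\mid\Pi=0)$. The fraction of non-nulls with $Z_j\ge t$ converges to $\mathbb P(T\ge t\mid\Pi\ne0)$.*

*(b) Let $\tilde X$ in (1) be an independent copy of $X$. Form $T$ with ratio $\delta/2$ and prior $\frac12\mathrm{Law}(\Pi)+\frac12\delta_0$. Let $T_1,T_0,T_0'$ be independent, with $T_1$ distributed as $T$ given a nonzero coefficient, and $T_0,T_0'$ as $T$ given a zero coefficient. For each $t>0$, the limiting fractions are:*

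| | $W_j\ge t$ | $W_j\le -t$ |
|---|---|---|
| among non-nulls | $\mathbb P(T_1\ge t,\ T_1>T_0)$ | $\mathbb P(T_0\ge t,\ T_0>T_1)$ |
| among nulls | $\mathbb P(T_0\ge t,\ T_0>T_0')$ | $\mathbb P(T_0\ge t,\ T_0>T_0')$ |

*(c) For every $\lambda>0$,*
$$2\Phi(-\alpha)<\mathbb P(T\ge\lambda\mid\Pi=0)\le4\Phi(-\alpha).$$
*For each $\delta>1$, the constant $4$ cannot be lowered uniformly in $(\Pi,\sigma,\lambda)$.*

Part (b) gives the TPP, the FDP and the knockoff estimate of the FDP at every positive threshold. Part (c) shows that the active-set approximation is never asymptotically exact.

## 3 Proofs

We first show that the paths of residual correlations converge in law. The three theorems then follow from properties of the limiting path. We write $C$ for constants that may change from line to line, and we leave "with probability tending to one" implicit.

### 3.1 The Limit of the Correlation Path

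Put $U=(X+\tilde X)/2$ and $D=(X-\tilde X)/2$. Then
$$U^\top U=M,\qquad D^\top D=(s/2)I,\qquad U^\top D=0.$$
In the variables $u=\theta+\tilde\theta$ and $d=\theta-\tilde\theta$, problem (1) becomes
$$\min_{u,d}\ \tfrac12\|y-Uu-Dd\|^2+\lambda\sum_j\max(|u_j|,|d_j|). \tag{6}$$
The ordinary Lasso is the case $U=X$, $D=0$, $s=0$, and this subsection covers both. About $\beta$, we use only its independence from the design and the noise, and the $W_2$ convergence of the empirical law of $(\mathbf 1\{\beta_j\ne0\},\beta_j)$.

We may replace $y$ by its projection on the columns of $[U,D]$, so that $\|y\|^2\le Cp$. Let $(\hat u,\hat d)$ be any solution of (6), and let $r(\lambda)$ be the residual, which is unique. Write
$$\hat e=\hat u-\beta,\qquad \xi=U^\top z,\qquad \hat K=D^\top y,\qquad \hat c=U^\top r=\xi-M\hat e .$$
After enlarging the probability space,
$$\xi=\sigma M^{1/2}g',\qquad \hat K_j=(s/2)\beta_j+\sigma\sqrt{s/2}\,N_j,$$
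where $g'$ and $(N_j)$ are independent standard Gaussian vectors, independent of the design and $\beta$.

**Lemma 3.1.** *In the fixed-X setting, the following hold almost surely. Pair $j$ is active at $\lambda$ if and only if $|\hat c_j|+|\hat K_j|>\lambda$. Also $|D_j^\top r|=\min(|\hat K_j|,\lambda-|\hat c_j|)$. With $T_j=\max(Z_j,\tilde Z_j)$, we have*
$$W_j=T_j\operatorname{sgn}(\hat K_j\hat c_j(T_j))\qquad\text{whenever }\hat c_j(T_j)\ne0.$$

*Proof.* Let $c_j^D=D_j^\top r=\hat K_j-(s/2)\hat d_j$. By optimality, $(\hat c_j,c_j^D)$ lies in the $\ell_1$ ball of radius $\lambda$, and $(\hat u_j,\hat d_j)$ lies in the normal cone there. In particular $|\hat K_j|=|c^D_j|+(s/2)|\hat d_j|$.

If the pair is inactive, then $c_j^D=\hat K_j$, so $|\hat c_j|+|\hat K_j|\le\lambda$. If it is active, then $|\hat c_j|+|c_j^D|=\lambda$. Moreover $\hat d_j\ne0$, since otherwise $\hat K_j=c_j^D=0$. This proves the first two claims.

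At $\lambda=T_j$, the residual correlations of $X_j$ and $\tilde X_j$ are $\hat c_j+\hat K_j$ and $\hat c_j-\hat K_j$. If $\hat c_j\hat K_j>0$, the second is smaller than $\lambda$ in absolute value. By continuity of $r$, the knockoff is then inactive near $T_j$, so $\tilde Z_j<Z_j$. The other sign is symmetric. ∎

The next lemma provides regularity in $\lambda$. Recall that $w(\ell)=\ell\,r(1/\ell)$ is the projection of $\ell y$ on the dual polyhedron of the Lasso, and set $w(0)=0$. This is true for both the original and the projected response.

**Lemma 3.2.** *For $0\le\ell\le\ell'$,*
$$\|w(\ell')-w(\ell)\|\le(\ell'-\ell)\|y\|,\qquad \langle w(\ell),w(\ell')\rangle\ge\|w(\ell)\|^2.$$
*Consequently, $\|w(\ell')-w(\ell)\|^2\le\|w(\ell')\|^2-\|w(\ell)\|^2$.*

*Proof.* Projections are 1-Lipschitz. For $\lambda=1/\ell>\lambda'=1/\ell'$, their variational inequalities give
$$\langle y-\lambda w,w'-w\rangle\le0\le\langle y-\lambda'w',w'-w\rangle.$$
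Subtracting, $(\lambda-\lambda')\langle w,w'-w\rangle\ge\lambda'\|w'-w\|^2\ge0$. ∎

The finite-dimensional limit is proved in Appendix B.

**Lemma 3.3.** *Fix $\lambda_1,\dots,\lambda_k$, and for each take any solution $(b_i,v_i)$ of (3). Then (4) has a unique solution for each pair, and these solutions form a covariance matrix. The empirical law of*
$$(\mathbf 1\{\beta_j\ne0\},\beta_j,\hat K_j,\hat c_j(\lambda_1),\dots,\hat c_j(\lambda_k))$$
*converges in $W_2$ to the law of $(\mathbf 1\{\Pi\ne0\},\Pi,K,Q_1,\dots,Q_k)$. Moreover,*
$$\frac{\langle\xi,\hat e(\lambda_i)\rangle}p\to\sigma^2(1-\rho_i),\qquad \frac{\langle\hat e(\lambda_i),\hat c(\lambda_l)\rangle}p\to\frac{\mathbb E[(G_i-Q_i)Q_l]}{a_i}. \tag{7}$$

We use two elementary facts. First, by (2), $Q=H$ when $|H|+|K|\le\lambda$. Otherwise $|Q|+|K|\ge\lambda$, strictly so if $\gamma>0$ and $K\ne0$. Second, for a centered Gaussian variable $Y$ and any event $E$ with $\mathbb P(E)\ge\eta$,
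$$\mathbb EY^2\le C_\eta\,\mathbb E[Y^2;E]. \tag{8}$$

*Proof of Proposition 2.1.* Every admissible $(\nu,\gamma)$ is realized by some sequence of problems (6). Take $U=[M^{1/2};0]$ and $D=[0;\sqrt\gamma I]$, with $M$ a Haar conjugate of a suitable diagonal matrix.

Solutions of (3) exist by Lemma A.2. By Lemma 3.3, all solutions give the same law of $(\Pi,K,Q)$. Given $(\Pi,K)$, the density of $Q$ on the interval $|Q|<\lambda-|K|$ is that of $\mathcal N(a\Pi,v^2)$. Since $\epsilon>0$, this determines $a$ and $v$. The first equation in (3) then determines $\rho$, and hence $b$. Continuity in $\lambda$ follows from uniqueness and the compactness in Lemma A.2.

Lemma 3.3 shows that $\Gamma$ is a covariance kernel. For $\lambda,\lambda'$ in a compact interval $[\lambda_-,\lambda_+]$, Lemmas 3.2 and 3.3 give $\mathbb E(Q-Q')^2\le C|\lambda-\lambda'|^2$. On the event
$$\{\Pi=0,\ \max(|K|,|G|,|G'|)<\lambda_-/2\},$$
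we have $Q=G$ and $Q'=G'$. Its probability is bounded below by Šidák's inequality. Hence (8) gives $\mathbb E(G-G')^2\le C|\lambda-\lambda'|^2$, and Kolmogorov's criterion applies. ∎

**Lemma 3.4.** *Let $x_j(\ell)=U_j^\top w(\ell)$. The empirical law of $(\mathbf 1\{\beta_j\ne0\},\hat K_j,x_j)$ converges weakly in $\mathbb R^2\times C[0,\infty)$ to the law of $(\mathbf 1\{\Pi\ne0\},K,x)$. Here $x(\ell)=\ell\,Q(1/\ell)$ and $x(0)=0$. In particular, $H(\lambda)/\lambda\to0$ almost surely as $\lambda\to\infty$, and $T<\infty$.*

*Proof.* By Lemma 3.2, $\sum_j\int_0^L x_j'(\ell)^2d\ell\le CpL$ for all $L$. By Markov's inequality, all but a fraction $\eta$ of the paths lie in the compact set
$$\Big\{x:\ x(0)=0,\ \int_0^kx'^2\le Ck2^k/\eta\ \text{ for all integers }k\ge1\Big\}.$$
This gives tightness, and Lemma 3.3 identifies the limit. Continuity of $x$ at $0$ means that $Q(\lambda)/\lambda\to0$. Thus $|Q|+|K|<\lambda$, and so $H=Q$, for all large $\lambda$. ∎

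### 3.2 Proof of Theorem 1

By Lemma 3.1, $T_j$ is the value at $(\hat K_j,x_j)$ of the functional
$$(k,x)\mapsto\sup\{\lambda:\lambda|x(1/\lambda)|+|k|>\lambda\}.$$
Its value at $(K,x)$ is $T$. It is continuous at every point with $k\ne0$ where replacing $>$ by $\ge$ does not change the supremum. Let $\bar T$ be the supremum with $\ge$ at $(K,x)$. For fixed $\lambda>0$, the event $T\le\lambda\le\bar T$ implies
$$\sup_{\lambda'\ge\lambda}\big(|H(\lambda')|-\lambda'\big)=-|K|.$$
Given $\Pi$, the variable $K$ has a density and is independent of $H$, so this event is null. Hence $T=\bar T$ almost surely. Since $T\ge|K|>0$, it also follows that $T$ has no atoms.

At $\lambda=T$ we have $|H|+|K|=T$ and $Q=H$. So $H(T)=0$ would imply $H(|K|)=0$, which has probability zero because $v>0$. The formula for $W_j$ in Lemma 3.1 is therefore almost surely continuous at the limit. Part (a) follows from Lemma 3.4.

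For part (b), note that given $\Pi=0$, the sign of $W$ is uniform and independent of $T\ge|K|$. Hence $\mathbb P(W\ge t)>0$ for all $t$. The ratio $R(t)=\mathbb P(W\le-t)/\mathbb P(W\ge t)$ is continuous, and by part (a) its empirical version converges uniformly on bounded intervals, with either offset.

Take $q'<q<q''$. If $t_{q'}<\infty$, then $R(t_{q'})\le q'$, so $\hat S$ contains every $j$ with $W_j>t_{q'}$. On the other hand, $R>q''$ on $[0,t_{q''})$, so $\hat t>t$ for each fixed $t<t_{q''}$. Let $q',q''\to q$ and apply part (a). ∎

### 3.3 Proof of Theorem 2

The idea is that few null entries force the process $G$ to be small, and this in turn forces most signals to be small.

The quantity to be bounded depends on the design only through $(\nu,\gamma)$, so we fix one design sequence. Constants now depend only on $(\nu,\gamma,\epsilon)$. Put $\zeta=1/\log(1/q)$. We may assume that $q$ is small and $t_q<\infty$. The symmetry of the null signs gives
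$$p_0:=\mathbb P(T\ge t_q\mid\Pi=0)\le\frac{2q}{1-\epsilon}\le\frac12.$$
In particular $t_q>0$. Rescaling $(\Pi,\sigma,\lambda)$, we may take $t_q=1$. Let $K_0=\sigma\sqrt\gamma N$. Since $\mathbb P(|G(1)+K_0|>1)\le p_0$,
$$v(1)^2+\gamma\sigma^2\le C\zeta. \tag{9}$$

*Step 1: most signals are small.* Work at $\lambda=1$, and let $m_+$ be the top of the support of $\nu$. Since $\kappa(b,b)\ge\operatorname{Var}(\nu)/(m_++b)^2$ and $a\le m_+$, the coefficient $A$ in (13) below satisfies
$$\frac1A=\rho^2+\frac{a^2}{\kappa(b,b)(a+b)^2}\le1+\frac{m_+^2}{\operatorname{Var}(\nu)}.$$
Therefore $\mathbb EQ^2\le C\zeta$. By Lemma A.1, $a\ge(\int m^{-1}d\nu)^{-1}>0$. The function $c$ is 1-Lipschitz in each argument, and $|c(a\Pi,\gamma\Pi)|=\min\{a|\Pi|,a/(a+\gamma)\}$. Together with (9), this gives
$$\mathbb E\min(\Pi^2,1)\le C\zeta. \tag{10}$$

*Step 2: the residual is small.* Let $P_U$ be the projection on the columns of $U$. Then
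$$\|r\|^2=\|P_Uz\|^2-\langle\xi,\hat e\rangle-\langle\hat e,\hat c\rangle+(2/s)\|D^\top r\|^2.$$
By Lemmas 3.1 and 3.3, $\|w(\ell)\|^2/p$ converges to
$$L(\ell)=\ell^2\Big(\sigma^2\rho-\frac{\mathbb E[(G-Q)Q]}a+\frac1\gamma\mathbb E\min(|K|,\lambda-|Q|)^2\Big),\qquad\lambda=1/\ell.$$
Step 1 and (9) show that $L(1)\le C\zeta$.

*Step 3: the whole process is small.* Let $V(\ell)=\ell\,G(1/\ell)$, with $V(0)=L(0)=0$. By Lemma 3.2,
$$\mathbb E(x(\ell')-x(\ell))^2\le C\,(L(\ell')-L(\ell)),\qquad 0\le\ell\le\ell'\le1 .$$
On the event $\{\Pi=0,T<1\}$, which has probability at least $(1-\epsilon)/2$, we have $x=V$ on $[0,1]$. By (8), the same bound holds for the increments of $V$. Compare $V$ with a Brownian motion run at the clock $CL$, using the Sudakov–Fernique inequality. Together with Gaussian concentration, this gives $\mathbb E\sup_{[0,1]}V^2\le C\zeta$.

Finally, $T\ge1$ implies $(m_++\gamma)|\Pi|+|K_0|+\sup_{[0,1]}|V|\ge1$. By (9), (10) and Markov's inequality, $\mathbb P(T\ge1)\le C\zeta$. Dividing by $\epsilon$ completes the proof. ∎

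### 3.4 Proof of Theorem 3

*Part (a).* Now $\hat c_j$ is clipped at $\pm\lambda$, so its limit alone does not tell us which variables are active. We recover this information from the degrees of freedom.

Let $\mathcal A(\lambda)$ be the active set, and let $\chi=1-\rho$. Gaussian integration by parts in (3) gives $\chi=\mathbb P(|H(\lambda)|>\lambda)$. By [17], conditionally on $(X,\beta)$,
$$\sigma^{-2}\,\mathbb E\langle\xi,\hat e\rangle=\mathbb E\operatorname{rank}(X_{\mathcal A})\le\mathbb E|\mathcal A|.$$
On the event $\|X\beta\|^2\le Cp$, the variable $\langle\xi,\hat e\rangle/p$ has a bounded second moment. So (7) yields $\liminf\mathbb E|\mathcal A|/p\ge\chi$. The set $\mathcal N_\eta=\{j:|\hat c_j|>(1-\eta)\lambda\}$ contains $\mathcal A$, and therefore
$$\limsup_p\ \mathbb E|\mathcal N_\eta\setminus\mathcal A|/p\le\mathbb P\big((1-\eta)\lambda<|H(\lambda)|\le\lambda\big).$$
The right side tends to zero with $\eta$.

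For a finite set $\Lambda\subset[t,\infty)$, the set $\{j:Z_j\ge t\}$ contains $\bigcup_{\lambda\in\Lambda}\mathcal A(\lambda)$. By Lemma 3.3 and the last display, its asymptotic density is at least $\mathbb P(\max_{\lambda\in\Lambda}|H(\lambda)|/\lambda>1)$. Refining $\Lambda$ gives the lower bound $\mathbb P(\sup_{\lambda\ge t}|H|/\lambda>1)$.

Conversely, $Z_j\ge t$ implies $\max_{\ell\le1/t}|x_j(\ell)|\ge1$. This is a closed condition, so Lemma 3.4 gives the upper bound $\mathbb P(\sup_{\lambda\ge t}|H|/\lambda\ge1)$.

Ylvisaker's theorem [1, Chapter 1] states that the supremum of a continuous Gaussian process on a compact set, with continuous mean and positive variance, has no atoms. Apply it given $\Pi$ to $\pm H(\lambda)/\lambda$ on compact intervals, and recall that $H(\lambda)/\lambda\to0$. The two bounds therefore agree, and $T$ has no atom at $t$. The argument applies separately to nulls and non-nulls.

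*Part (b).* Apply part (a) to the design $[X,\tilde X]$ and the coefficient vector $(\beta,0)$. The Lasso solution is almost surely unique [16]. Given $\beta$, the entry times of all columns with zero coefficient are exchangeable.

Condition also on the non-null entry times and on the multiset of the remaining ones. The latter are then assigned to their columns by a uniform permutation. Each fraction in the table has conditional variance $O(1/p)$, and its conditional mean converges to the stated probability. Ties above $t$ have limiting probability zero.

*Part (c), lower bound.* As $\lambda'\to\infty$, $\rho(b(\lambda'))=\mathbb P(|H(\lambda')|<\lambda')\to1$. So some $\lambda'>\lambda$ has $b'\ne b$. The functions $\sqrt m/(m+b)$ and $\sqrt m/(m+b')$ are linearly independent in $L^2(\nu)$. Thus the second term of (4) gives a positive definite $2\times2$ matrix. The first gives a positive semidefinite matrix, by the Schur product theorem. Hence $(G(\lambda),G(\lambda'))$ has a positive density, and the event $\{|G(\lambda)|<\lambda,\ |G(\lambda')|>\lambda'\}$ has positive probability.

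*Part (c), upper bound.* Use the unprojected residuals. By (7),
$$\frac{\langle r,r'\rangle}n=\frac{\|z\|^2-\langle\xi,\hat e'\rangle-\langle\hat e,\hat c'\rangle}n\to\sigma^2a'-\frac{\mathbb E[(G-Q)Q']}{a\delta}.$$
Since $\mathbb E[(G-Q)G']=\chi\Gamma$, equation (5) gives $\mathbb E[(G-Q)Q']=\delta a(a'\sigma^2-\Gamma)$. The limit is therefore $\Gamma(\lambda,\lambda')$.

Lemma 3.2 now shows that $V(\ell)=\ell\,G(1/\ell)$ satisfies $\mathbb EV(\ell)V(\ell')\ge\mathbb EV(\ell)^2$ for $\ell\le\ell'$. In particular its variance is nondecreasing. Let $\mathsf B$ be a standard Brownian motion. By Slepian's inequality and the reflection principle,
$$\mathbb P\Big(\sup_{\ell\le1/\lambda}V(\ell)>1\Big)\le\mathbb P\Big(\sup_{t\le\alpha^{-2}}\mathsf B(t)>1\Big)=2\Phi(-\alpha).$$
Adding the same bound for $-V$ proves the claim.

*Part (c), sharpness.* Fix $\delta>1$ and a small $\epsilon$. Let $k=\lceil\epsilon^{-3}\rceil$ and $\epsilon_i=i\epsilon/k$. For a large number $J$, take
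$$\mathbb P(\Pi=J^{-2i})=\epsilon/k,\qquad \lambda_i=J^{-2i-1}\quad(1\le i\le k),\qquad \sigma=J^{-2k-2}.$$
Let $R$ be the covariance matrix of $V_i=G(\lambda_i)/\lambda_i$. By (5), $a\ge1-1/\delta$ and $\sqrt{R_{ii}}\le o(1)+(\sqrt{R_{ii}}+1)/\sqrt\delta$. So $R$ stays bounded as $J\to\infty$, and we pass to a subsequential limit.

With $\mathsf s(x)=\operatorname{sgn}(x)(|x|-1)_+$, the limit of (5) for $i\le j$ is
$$\delta R_{ij}=\epsilon_i(R_{ij}+1)+(\epsilon_j-\epsilon_i)\,\mathbb E[\mathsf s(V_i)(V_j-1)]+(1-\epsilon_j)\,\mathbb E[\mathsf s(V_i)\mathsf s(V_j)].$$
Taking $i=j$ gives $R_{ii}\le\epsilon/(\delta-1)$. By Cauchy–Schwarz, the last two terms are then $O(e^{-c_1/\epsilon})$ for some $c_1=c_1(\delta)>0$. Hence
$$R_{ij}=\min(t_i,t_j)+O(e^{-c_1/\epsilon}),\qquad t_i=\frac{\epsilon_i}{\delta-\epsilon_i}.$$
The matrix $(\min(t_i,t_j))$ has smallest eigenvalue at least $\epsilon/(4k\delta)$. For small $\epsilon$, therefore, $R\succeq(1-\epsilon^2)(\min(t_i,t_j))$.

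Put $h=(1-\epsilon^2)^{-1/2}+\epsilon^{3/2}$. The gaps between the $t_i$ are $O(\epsilon^4)$. Anderson's inequality and the strong Markov property give, as $\epsilon\to0$,
$$\mathbb P(\max_i|V_i|>1)\ge(1-o(1))\,\mathbb P\Big(\sup_{t\le t_k}|\mathsf B(t)|>h\Big)=(4-o(1))\,\Phi(-h/\sqrt{t_k}).$$
Since $h^2/t_k-1/R_{kk}\to0$, the right side is $(4-o(1))\Phi(-R_{kk}^{-1/2})$. Finally, $R_{kk}^{-1/2}$ is the limit of $\alpha(\lambda_k)$, and the left side is at most $\liminf_J\mathbb P(T\ge\lambda_k\mid\Pi=0)$ along the subsequence. ∎

## 4 Conclusions and Future Works

The power of the original knockoff filter is a first-passage probability for a Gaussian process. Its covariance is found from two scalar equations at each penalty and one contraction for each pair of penalties. The same process describes the order in which variables enter the ordinary Lasso path.

Several questions remain. Our results cover equicorrelated knockoffs, but not the semidefinite construction, in which $s$ varies across variables. For model-X knockoffs we treat fixed positive thresholds, and we do not control entries at penalties tending to zero. The constant in Theorem 2 is not explicit, and we have not determined the best power over all priors.

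## Appendices

## A Basic Lemmas

Write $\bar m=\int m\,d\nu$. When no arguments are shown, $\kappa=\kappa(b,b)$ and $\vartheta=\vartheta(b,b)$.

**Lemma A.1.** *We have $\int f_b\,d\nu=0$, $0<a\le\bar m$ and $\rho=\int b/(m+b)\,d\nu$. Moreover,*
$$\kappa(b,b')=\frac{a(b')-a(b)}{b'-b},\qquad \vartheta(b,b')=a(b)-b\,\kappa(b,b'), \tag{11}$$
*where the quotient is a derivative when $b=b'$. In particular, $a$ is nondecreasing and $\kappa<a/b$.*

*Proof.* Use $1+f_b=(a+b)/(m+b)$ and $\int(m+b)^{-1}d\nu=1/(a+b)$. The bound $a\le\bar m$ is Jensen's inequality, and (11) follows by partial fractions. Since $\nu\ne\delta_0$, both $a$ and $\vartheta$ are positive. The last claims follow from $\kappa\ge0$ and $\vartheta>0$. ∎

The derivative $\dot c=\partial_hc(a\Pi+G,K)$ lies in $[0,1]$, and $\mathbb E[GQ]=v^2\,\mathbb E\dot c$. The first equation in (3) therefore says that $\mathbb E\dot c=\rho$. Under it, $\partial_G\Psi=(\rho-\dot c)/(1-\rho)$ satisfies
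$$\mathbb E\,\partial_G\Psi=0,\qquad \kappa\,\mathbb E(\partial_G\Psi)^2\le\frac{\kappa\rho}{1-\rho}=\frac{\kappa b}a<1. \tag{12}$$
Expanding $\mathbb E\Psi^2$ under the first equation turns the second into
$$v^2=A\,\mathbb EQ^2+\sigma^2B,\qquad A=\frac{\kappa}{(1-\rho)^2+\kappa\rho^2},\qquad B=\frac{a^2\vartheta}{a^2+\kappa b^2}. \tag{13}$$
Lemma A.1 gives $A\le1/\rho$ and $0<B\le a$.

**Lemma A.2.** *The system (3) has a solution for each $\lambda>0$. As $\lambda$ ranges over a compact subset of $(0,\infty)$, all solutions stay in a compact subset of $(0,\infty)^2$.*

*Proof.* For $b>0$ and $\omega\in[0,\lambda^2]$, set $v^2=A\omega+\sigma^2B$ and
$$F_1=\mathbb E[GQ]/v^2-\rho=\mathbb E\dot c-\rho,\qquad F_2=\mathbb EQ^2-\omega.$$
These functions are continuous, and their common zeros correspond to the solutions of (3). Also $F_2>0$ at $\omega=0$ and $F_2<0$ at $\omega=\lambda^2$.

We claim that on $\{F_2=0\}$ we have $F_1<0$ for large $b$ and $F_1>0$ for small $b$, uniformly for $\lambda$ in a compact set. There are three cases.

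*Large $b$.* Here $a\to\bar m$, $\kappa b^2\to\operatorname{Var}(\nu)$, $\vartheta\to\bar m$ and $\rho\to1$. So $v$ stays in a compact subset of $(0,\infty)$. Since $\dot c=0$ with positive probability, $\mathbb E\dot c$ is bounded away from one, and $F_1<0$.

*Small $b$, with $\nu(\{0\})=0$.* Here $\rho\to0$ and $v^2\le\lambda^2/\rho+\sigma^2\bar m$. Hence
$$\mathbb E\dot c\ge\mathbb P(\Pi=0,\ |G|<\lambda/2,\ |K|<\lambda/2)\ge C^{-1}\sqrt\rho>\rho .$$

*Small $b$, with $\nu_0=\nu(\{0\})>0$.* Here $\gamma=0$, $\rho\to\nu_0<1$, $a\to0$, and $v$ is bounded. Take a sequence with $F_2=0$ along which $\lambda$ and $v$ converge. If $v\to0$, then $\mathbb E\dot c\to1>\nu_0$. Otherwise, $Q$ converges to a nondegenerate Gaussian $G$ clipped at $\pm\lambda$. From $\rho v^2\le\mathbb EQ^2+\sigma^2a$ we get, in the limit, $\nu_0v^2\le\mathbb EQ^2<\mathbb E[GQ]$. In both cases $F_1$ is eventually positive.

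The claim confines $b$ to an interval $[b_1,b_2]$, and then (13) confines $v$. For existence, take a continuous $\varphi$ with $\varphi(b_1)=1$ and $\varphi(b_2)=-1$. By compactness, for large $C$ the function $F_1+C\varphi(b)|F_2|$ is positive on the side $b=b_1$ and negative on the side $b=b_2$. The Poincaré–Miranda theorem [13], applied to this function and $F_2$ on $[b_1,b_2]\times[0,\lambda^2]$, gives a common zero. ∎

**Lemma A.3.** *In the setting of Section 2.2, equations (3) and (4) imply (5).*

*Proof.* The transform $S=\int(m+b)^{-1}d\nu$ of the Marchenko–Pastur law satisfies $1/S=b+1/(1+S/\delta)$. Hence $a=1-\chi/\delta$, where $\chi=1-\rho=\mathbb P(|H|>\lambda)$. Therefore $a+b=a/(\delta(1-a))$, and (11) gives
$$\frac{\kappa(b,b')}{1+\kappa(b,b')}=\frac{\chi\chi'}\delta,\qquad \frac{\vartheta(b,b')}{1+\kappa(b,b')}=aa'.$$
We have $\Psi=(G-Q)/\chi-G$ and $\mathbb E[(G-Q)G']=\chi\Gamma$. So
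$$\mathbb E[\Psi\Psi']=\frac{\mathbb E[(G-Q)(G'-Q')]}{\chi\chi'}-\Gamma.$$
Substituting these identities in (4) proves (5). ∎

## B Conditioning Lemmas

We first give the form of the conditioning argument of [4, 6, 14] that we need. Sans-serif letters denote limiting random variables.

**Lemma B.1.** *Let $O$ be a Haar orthogonal matrix, independent of two arrays $S,S'$ with $p$ rows whose empirical row laws converge in $W_2$. Consider finitely many steps, each of one of two forms:*

- *$w=Ox$, where $x$ is a rowwise function of $S$ and the earlier $z$'s;*
- *$z=O^\top y$, where $y$ is a rowwise function of $S'$ and the earlier $w$'s.*

*Assume that these functions are continuous, grow at most linearly, and are uniformly Lipschitz in the $w$'s and $z$'s. Define centered Gaussian families $(\mathsf W_i)$ and $(\mathsf Z_i)$, independent of $\mathsf S'$ and $\mathsf S$ respectively, by*
$$\mathbb E\mathsf W_i\mathsf W_l=\mathbb E\mathsf X_i\mathsf X_l,\qquad \mathbb E\mathsf Z_i\mathsf Z_l=\mathbb E\mathsf Y_i\mathsf Y_l.$$
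*Suppose that $\mathbb E\mathsf X_i\mathsf Z_l=\mathbb E\mathsf Y_i\mathsf W_l=0$ for all $i,l$. Then the empirical laws of $(S,(z_i))$ and $(S',(w_i))$ converge in $W_2$ to the laws of $(\mathsf S,(\mathsf Z_i))$ and $(\mathsf S',(\mathsf W_i))$.*

*Proof.* We use induction, and by symmetry consider a step $w=Ox$. Write $\mathsf X=\sum_i\alpha_i\mathsf X_i+\mathsf X^\perp$, with $\mathsf X^\perp$ orthogonal to the earlier $\mathsf X_i$. By assumption, it is also orthogonal to the $\mathsf Z_l$.

If $\mathsf X^\perp=0$, replace $w$ by $\sum_i\alpha_iw_i$ and do not record the step. This changes $w$ and all later vectors by $o(\sqrt p)$ in norm. We may thus assume that the recorded vectors $x_i,z_l$ have a nonsingular limiting Gram matrix.

Given the past, $O$ maps the span of the $x_i,z_l$ to the span of the $w_i,y_l$ in a known way. Between the orthogonal complements, it is uniformly distributed. The projection of $x-\sum_i\alpha_ix_i$ on the first span has norm $o(\sqrt p)$. Therefore
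$$w=\sum_i\alpha_iw_i+\|\mathsf X^\perp\|_{L^2}\,g+o(\sqrt p),$$
where $g$ is a standard Gaussian vector independent of the past. This completes the induction. ∎

*Proof of Lemma 3.3.* We construct approximate solutions whose joint law is known, and then compare them with the exact solutions.

*Step 1: the covariance equation.* Let $F_{il}(\Gamma)$ be the right side of (4) for the pair $(i,l)$. By Cauchy–Schwarz and (3), it maps $[-v_iv_l,v_iv_l]$ into itself. Gaussian interpolation gives
$$F_{il}'=\kappa(b_i,b_l)\,\mathbb E[\partial_G\Psi_i\,\partial_G\Psi_l].$$
By (12) and Cauchy–Schwarz, $F_{il}$ is a strict contraction. So it has a unique fixed point, which equals $v_i^2$ when $i=l$.

*Step 2: the iteration.* Write $M^\circ=O^\top\operatorname{diag}(m)O$, with $O$ Haar and independent of $m$. Put
$$g=Og',\qquad \xi^\circ=\sigma(M^\circ)^{1/2}g',\qquad K_j^\circ=\gamma\beta_j+\sigma\sqrt\gamma N_j.$$
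Then $g$ is standard Gaussian and independent of $(O,m)$. Also $\|\xi-\xi^\circ\|$ and $\|\hat K-K^\circ\|$ are $o(\sqrt p)$.

Let $g^0$ be a further independent standard Gaussian vector. For each $\lambda_i$, with the index suppressed, start from $G^0=vg^0$ and set
$$c^t=c(a\beta+G^t,K^\circ),\qquad e^t=\frac{G^t-c^t}a,\qquad \psi^t=be^t-c^t,$$
$$G^{t+1}=f_b(M^\circ)\psi^t+(I+f_b(M^\circ))\xi^\circ=O^\top\big[f_b(m)\,O\psi^t+\sigma(1+f_b(m))\sqrt m\,g\big].$$
Apply Lemma B.1 to all $k$ iterations together, with $S=(\mathbf 1\{\beta\ne0\},\beta,N,g^0)$ and $S'=(m,g)$. By induction and (3), each $\mathsf G_i^t$ has variance $v_i^2$. The orthogonality conditions hold because $\mathbb E\,\partial_G\Psi=0$ and $\int f_b\,d\nu=0$. The covariances obey
$$\operatorname{Cov}(\mathsf G_i^{t+1},\mathsf G_l^{t'+1})=F_{il}\big(\operatorname{Cov}(\mathsf G_i^t,\mathsf G_l^{t'})\big).$$
By Step 1, the covariance matrix of $(\mathsf G_i^t)_i$ converges to the matrix of fixed points, and $\mathbb E(\mathsf G_i^{t+1}-\mathsf G_i^t)^2\to0$.

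*Step 3: approximate optimality.* Substituting $G^t=c^t+ae^t$ in the iteration gives
$$(M^\circ+bI)(G^{t+1}-G^t)=(a+b)(\xi^\circ-M^\circ e^t-c^t). \tag{14}$$
Minimizing (6) over $d$ shows that $\hat c_j\in\partial P_j(\hat u_j)$, where $P_j$ is the convex function
$$P_j(u)=\min_d\big\{(s/4)d^2-\hat K_jd+\lambda\max(|u|,|d|)\big\}.$$

When $\gamma>0$, formula (2) is the first coordinate of the minimizer of
$$(h-c_1)^2/a+(k-c_2)^2/\gamma\qquad\text{over }|c_1|+|c_2|\le\lambda.$$
Define $\tilde c^t$ and $\tilde e^t$ from $G^t$ as in Step 2, but with $(K^\circ,\gamma)$ replaced by $(\hat K,s/2)$. The optimality conditions of this projection say that $\tilde c^t_j\in\partial P_j(\beta_j+\tilde e^t_j)$. When $\gamma=0$, the same inclusion is the soft-thresholding rule.

By (2), the replacement changes $c^t$ and $e^t$ by $o(\sqrt p)$. Hence, by (14), the vector $\Delta^t=\xi-M\tilde e^t-\tilde c^t$ satisfies $\|\Delta^t\|^2/p\to0$ as $p\to\infty$ and then $t\to\infty$. Monotonicity of the subdifferential gives $\langle\tilde c^t-\hat c,\tilde e^t-\hat e\rangle\ge0$. Equivalently,
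$$\|M^{1/2}(\tilde e^t-\hat e)\|^2\le\|\Delta^t\|\,\|\tilde e^t-\hat e\|. \tag{15}$$

*Step 4: a norm bound.* The limit of $\|\tilde e^t\|^2/p$ is finite and does not depend on $t$. It remains to bound $\|\hat u\|$, although $M$ may be singular. Comparing the objective with its value at zero gives $\|\hat u\|_1\le Cp$ and $\hat u^\top M\hat u\le Cp$.

Choose $m_0>0$ with $\nu((m_0,\infty))>0$. The eigenvectors of $M^\circ$ with eigenvalue at most $m_0$ span a uniformly random subspace $E$, whose codimension is at least a fixed fraction of $p$. By Kashin's theorem [8], $\|x\|\le C\|x\|_1/\sqrt p$ for all $x\in E$, with probability tending to one. If $\hat u_\perp$ is the component of $\hat u$ orthogonal to $E$, then
$$\|\hat u\|\le C\sqrt p+C\|\hat u_\perp\|,\qquad m_0\|\hat u_\perp\|^2\le\hat u^\top M^\circ\hat u\le Cp+o(1)\|\hat u\|^2.$$
Thus $\|\hat u\|\le C\sqrt p$.

*Step 5: conclusion.* By (15), both $M^{1/2}(\tilde e^t-\hat e)$ and $\hat c-\tilde c^t=M(\tilde e^t-\hat e)+\Delta^t$ are $o(\sqrt p)$ in the iterated limit. Step 2 now gives the claimed $W_2$ convergence.

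Both $\xi$ and $\hat c$ have the form $M^{1/2}x$ with $\|x\|\le C\sqrt p$. So $\hat e$ may be replaced by $\tilde e^t$, and then by $e^t$, in (7). The second limit in (7) follows from Step 2. For the first, Lemma B.1 gives, for $t\ge1$,
$$\frac{\langle\xi^\circ,G^t\rangle}p\to\sigma^2\int m(1+f_b)\,d\nu=\sigma^2a,\qquad \frac{\langle\xi^\circ,\psi^t\rangle}p\to0.$$
Since $e^t=(G^t+\psi^t)/(a+b)$, the limit of $\langle\xi^\circ,e^t\rangle/p$ is $\sigma^2a/(a+b)=\sigma^2(1-\rho)$. ∎
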